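\documentclass[a4paper,oneside,11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb R}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\hS}{\widehat S}
\newcommand{\wt}{\widetilde}
\newcommand{\dd}{\mathrm d}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\capa}{\operatorname{cap}}
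\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\bra}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumptions}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Metastable asymptotics without non-degeneracy]{An Eyring--Kramers formula for one dimensional SPDEs with arbitrary stationary points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study semilinear parabolic equations of gradient type on an interval, with Dirichlet or Neumann boundary conditions and space-time white noise of small intensity $\e$. We prove an Eyring--Kramers formula for the expected metastable transition time without any hypothesis on the stationary points of the energy. They may be degenerate to any order, and there may be infinitely many of them. The prefactor is given by one dimensional integrals along finitely many curves. The relative error is $O(\sqrt\e)$ for a $C^3$ local potential and $O(\e)$ for a $C^4$ one, and the order $\e$ is optimal. The estimate is locally uniform in the coefficients, so that it holds through every bifurcation.
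\end{abstract}

\subjclass[2020]{60H15; 82C44, 35K57, 60J46.}
\keywords{Metastability, Eyring--Kramers formula, stochastic Allen--Cahn equation, degenerate saddle points, Dirichlet forms.}
\maketitle

\section{Introduction}

A gradient system perturbed by a weak noise stays for a long time in one well of its energy before it moves to another. The Eyring--Kramers formula gives the expectation of this time in terms of the Hessians of the energy at the bottom of the well and at the lowest saddles. It has no meaning when one of these Hessians is singular. In this article we find the formula which replaces it, whatever the singularity, for the equation
\begin{equation}\label{eq:spde}
\partial_tu=\g\partial_{xx}u-V'(u)+\sqrt{2\e}\,W,\qquad (x,t)\in[0,1]\times\R^+ .
\end{equation}
Here $\g>0$, $W$ is a space-time white noise, and the boundary conditions are of Dirichlet or Neumann type. The drift is minus the $L^2$ gradient of the potential
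\[
S(u)=\int_0^1\Big(\frac\g2u'(x)^2+V(u(x))\Big)\dd x .
\]

Faris and Jona-Lasinio \cite{FJ} found the exponential order of the transition time for the quartic double well. The prefactor was established by Barret \cite{Ba} and, for bistable $V$, by Berglund and Gentz \cite{BG13}. The main theorem of \cite{Ba} concerns a $C^3$ function $V$ which is convex at infinity, and it assumes that $S$ has finitely many minima and saddle points, all non-degenerate. For a transition from a minimum $\phi$ over a single saddle $\sigma$, it reads
\begin{equation}\label{eq:classical}
\bbE_\phi[\tau]=\frac{2\pi}{|\la_1(\sigma)|}\sqrt{\prod_{k\ge1}\frac{|\la_k(\sigma)|}{\la_k(\phi)}}\;e^{(S(\sigma)-S(\phi))/\e}\big(1+O(\sqrt\e\,|\ln\e|^{3/2})\big),
\end{equation}
where the $\la_k$ are the eigenvalues of the Hessian. As pointed out in \cite{Ba}, the hypothesis on $S$ is hard to check from $V$, and it fails at the values of $\g$ where a bifurcation takes place.

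\medskip

We improve this theorem in three ways.
\begin{enumerate}
\item The hypothesis on $S$ is removed, and no hypothesis on $V$ is added (Theorem \ref{th:main}). Minima and saddles may be flat to infinite order, may accumulate, and may form continua.
\item The error becomes $O(\sqrt\e)$ for $V\in C^3$ and $O(\e)$ for $V\in C^4$, in the degenerate cases as well. The order $\e$ is attained (Proposition \ref{prop:sharp}).
\item The formula holds with the same error when $(\g,V)$ depends on $\e$ and converges at an arbitrary speed (Theorem \ref{th:uniform}).
\end{enumerate}

A complete answer is possible because the Hessian is a Sturm--Liouville operator, so that its kernel has dimension at most one. The relevant stationary points therefore lie on finitely many curves, and the Gaussian factors of \eqref{eq:classical} are replaced by integrals along these curves. A degenerate saddle is flat either in the direction of the transition or across it. In the first case we integrate a resistance, and in the second a conductance.

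\medskip

The closest earlier result for degenerate saddles of \eqref{eq:spde} is \cite{BG13}. It treats the pitchfork bifurcation of the constant saddle of a bistable potential, with an error $O(\e^{1/4}|\ln\e|^{5/4})$ at the bifurcation point. It also covers periodic boundary conditions, which we do not. For the spectral gap, Brooks and Di Ges\`u obtained optimal asymptotics for the quartic double well with a single saddle \cite{BD21}, following Di Ges\`u and Le Peutrec \cite{DL}. They recently treated a general class of non-degenerate double wells in infinite dimension, with error $O(\sqrt\e)$ \cite{BD26}.

In finite dimension, Berglund and Gentz \cite{BG10} studied non-quadratic saddles through their normal forms, and Assal, Bony and Michel \cite{ABM} studied Morse--Bott potentials. Avelin, Julin and Viitasaari \cite{AJV,AJ} computed capacities for networks of degenerate saddles which are modelled on differences of convex functions. Wang and Zhu \cite{WZ} allow singular analytic wells.

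\medskip

Like \cite{Ba,BG13}, we use the potential theory of Bovier, Eckhoff, Gayrard and Klein \cite{BEGK}, and the description of the prefactor by an equivalent conductance is taken from \cite{Ba}. We do not discretize, and work directly with the Dirichlet form of \eqref{eq:spde}. The curves we use are known in chemistry as gradient extremals \cite{HNR} and in field theory as valley lines \cite{AK}. Local integrals are written as Gaussian expectations, as in \cite{DL,BDW}, and our lower bound by random curves is in the spirit of Berman and Konsowa \cite{BK}. The contraction estimates of \cite{MOS}, which control the initial condition in \cite{Ba}, need a non-degenerate minimum. We replace them by an argument based on Wang's dimension-free Harnack inequality \cite{W,DRW}.

\medskip

Section \ref{sec:results} contains the statements and an outline of the proof. Section \ref{sec:form} collects properties of the Dirichlet form. Section \ref{sec:initial} reduces the expected time from a given point to a mass and a capacity. Section \ref{sec:geometry} describes the sublevel sets of $S$, and the last section computes the mass and the capacity.

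We write $\norm{\cdot}$ and $\bra{\cdot,\cdot}$ for the norm and scalar product of $L^2=L^2([0,1])$, and $B(u,r)$ for closed balls of $L^2$. Topological terms refer to $L^2$ unless we say otherwise. The space $H^2_{bc}$ is the domain of the Laplacian with the chosen boundary conditions, and $H^1_{bc}$ is its form domain. We set $S=+\infty$ outside $H^1_{bc}$. The letters $c,C,\de$ denote positive constants which do not depend on $\e$ and may change from line to line. All estimates are meant for $\e$ small enough.

\section{Results}\label{sec:results}

\subsection{The Equation}

For $n=3$, the following hypotheses are those made on $V$ in \cite{Ba}.

\begin{assumption}\label{hyp:V}
The function $V$ is of class $C^n$, with $n=3$ or $n=4$. There is $c_0>0$ such that $V''\ge c_0$ outside a compact interval, and $V$ has at most polynomial growth.
\end{assumption}

Equation \eqref{eq:spde} then has a unique mild solution $(X_t)_{t\ge0}$, see \cite{Ba} and the references there. We fix $K\ge0$ such that $V''\ge-K$, and we set
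\[
\om(\e)=\e^{n/2-1},\qquad b=c_0/2,\qquad L=-\g\partial_{xx}+b,\qquad \tau_B=\inf\{t\ge0:X_t\in B\}.
\]

\subsection{Stationary Points}

For $u\in H^2_{bc}$, let $\nabla S(u)=-\g u''+V'(u)$. We call $u$ stationary if $\nabla S(u)=0$. By the maximum principle, the stationary points form a compact subset of $H^2_{bc}$.

The Hessian $\cH_u=-\g\partial_{xx}+V''(u)$ has simple eigenvalues $\la_1(u)<\la_2(u)<\dots$ and normalized eigenfunctions $e_k(u)$. We fix their signs by $\ell(e_k)>0$, where $\ell(v)=v'(0)$ in the Dirichlet case and $\ell(v)=v(0)$ in the Neumann case. With $\la_k^0$ the eigenvalues of $L$, we define
\[
\Det\cH_u=\prod_{k\ge1}\frac{\la_k(u)}{\la_k^0},\qquad 
\Delta_j(u)=\frac1{\la_j^0}\prod_{k\ne j}\frac{|\la_k(u)|}{\la_k^0}.
\]
These products converge because $\la_k-\la_k^0$ is bounded. The choice of $b$ only affects a common factor, which cancels in the results.

\begin{definition}[Arcs and covers]\label{def:arc}
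For $j=1,2$, let $\cG_j=\{u\in H^2_{bc}:\nabla S(u)\in\R e_j(u)\}$. An \emph{arc of type $j$} is an embedded $C^{n-2}$ curve $\G:[s_-,s_+]\to\cG_j$ with $\bra{\G',e_j(\G)}=1$, along which $\la_2>0$ if $j=1$, and $\la_1<0<\la_3$ if $j=2$. Along such an arc we set
\begin{equation}\label{eq:p}
U(s)=S(\G(s)),\qquad p(s)=\frac{e^{-U(s)/\e}}{\sqrt{2\pi\e\,\Delta_j(\G(s))}} .
\end{equation}
Let $\cK$ be a compact set of stationary points on which $S$ is constant. An \emph{$\eta$-cover} of $\cK$ is a finite family of disjoint arcs whose union contains $\cK$, such that each arc meets $\cK$, stays within $H^2$ distance $\eta$ of $\cK$, and satisfies $U(s_\pm)\ne S(\cK)$.
\end{definition}

Let $\hS(u,v)$ be the infimum of $\max S$ over the continuous paths from $u$ to $v$ in $H^1_{bc}$, and let $\hS(u,\cM)=\inf_{v\in\cM}\hS(u,v)$. We fix a stationary point $\phi$ and a non-empty closed set $\cM$ of stationary points, separated by a barrier:
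\begin{equation}\label{eq:barrier}
\hS:=\hS(\phi,\cM)>\max\big(S(\phi),\max\nolimits_\cM S\big).
\end{equation}
The \emph{valleys} are the connected components of $\{S<\hS\}$ in $H^1_{bc}$. The valley of $\phi$ is denoted by $D_\phi$, and those which meet $\cM$ are called target valleys.

The candidates for the role of saddles form the compact set
\[
\cS=\{\sigma\text{ stationary}:S(\sigma)=\hS,\ \la_2(\sigma)\ge0\}.
\]
Let $\beta_0=\min_\cS(\la_2-\la_1)>0$. The points of $\cS$ with $0<\la_2<\beta_0$ are non-degenerate, hence isolated, hence at most countable. We may thus fix $\beta\in(0,\beta_0)$ which is not a value of $\la_2$ on $\cS$. This splits $\cS$ into two compact sets
\[
\cS_1=\cS\cap\{\la_2>\beta\},\qquad\cS_2=\cS\cap\{\la_2<\beta\},
\]
and $\la_1<0<\la_3$ on $\cS_2$. By Lemma \ref{lem:arcs} below, $\cS_j$ has an $\eta$-cover by arcs of type $j$ for every $\eta>0$.

\subsection{Main results}

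Given such covers, we build a finite weighted graph. It has two kinds of edges, and each edge $\G$ joins two valleys $\G^-$ and $\G^+$, which may coincide.
\begin{itemize}
\item A \emph{pass} is an arc of the cover of $\cS_1$ on which $U\le\hS$. It joins the valleys of its endpoints $\G(s_-)$ and $\G(s_+)$.
\item A \emph{ridge} is an arc of the cover of $\cS_2$ on which $U\ge\hS$. It joins the valleys which contain $\sigma-ye_1(\sigma)$ and $\sigma+ye_1(\sigma)$ for small $y>0$, where $\sigma$ is any point of $\cS_2$ on the arc (see Lemma \ref{lem:tubes}).
\end{itemize}
The other arcs are discarded. The weights are
\begin{equation}\label{eq:weights}
w(\G)=\e\Big(\int_{s_-}^{s_+}\frac{\dd s}{p(s)}\Big)^{-1}\ \text{ for a pass},\qquad
w(\G)=\frac1{2\pi}\int_{s_-}^{s_+}|\la_1(\G(s))|\,p(s)\,\dd s\ \text{ for a ridge}.
\end{equation}

Let $\cD$ be the finite set of valleys which can be reached from $D_\phi$ along edges without visiting a target valley, $D_\phi$ included. The equivalent conductance is
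\begin{equation}\label{eq:conductance}
\cC^*_\e=\min\Big\{\sum_{\G\text{ edge}}w(\G)\big(a(\G^+)-a(\G^-)\big)^2:\ a(D_\phi)=1,\ a=0\text{ outside }\cD\Big\},
\end{equation}
and we denote the unique minimizer by $a_\e$. We shall see that $\cC_\e^*>0$.

Let $S_0$ be the minimum of $S$ on the union of the valleys of $\cD$, and let $\cS_0$ be the set of points of this union where it is attained. This is a non-empty compact set of local minima, and it has $\eta$-covers by arcs of type $1$ (Section \ref{sec:geometry}). For small $\eta$, each arc $\G$ of such a cover lies in one valley $D_\G\in\cD$. Its mass is
\[
m(\G)=\int_{s_-}^{s_+}p(s)\,\dd s .
\]

Finally, the target has to be chosen so that the time is not spent in some other, deeper trap. We require that
\begin{equation}\label{eq:target}
\hS(u,\cM)-S(u)<\hS-S_0\quad\text{whenever $S(u)\le S_0$ and $u$ lies in no valley of $\cD$.}
\end{equation}

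\begin{remark}\label{rem:target}
Condition \eqref{eq:target} holds automatically for the usual metastable transitions, where $\cM$ contains every local minimum outside $D_\phi$ with energy at most $S(\phi)$. Indeed, let $u\notin D_\phi$ and $S(u)\le S(\phi)$. For small $\eta>0$, the component of $u$ in $\{S<S(u)+\eta\}$ contains a minimizer of $S$ on that component (Section \ref{ssec:valleys}), and this point belongs to $\cM$. Thus $\hS(u,\cM)=S(u)$. It also follows that $\cS_0\subset D_\phi$.

In the notation of \cite{Ba}, this covers the transition from $\phi_{l_0}$ to $\cM_{l_0-1}$, when $\phi_{l_0}$ is listed last among the minima of equal energy. The theorem of \cite{Ba} is stated for smaller targets too, but it then needs a restriction as well: by Theorem \ref{th:main}, a minimum lower than $\phi$ inside $D_\phi$ changes even the exponential rate. We do not treat targets which violate \eqref{eq:target}.
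\end{remark}

Since the solution is not $H^1$-valued, we use the neighborhoods
\[
\cB_\rho(\cM)=\{u\in L^2:\norm{u-\psi}_{L^q}\le\rho\text{ for some }\psi\in\cM\},
\]
where $q\in[2,\infty]$ is fixed arbitrarily. They are closed in $L^2$.

\begin{theorem}\label{th:main}
Let $V$ satisfy Assumptions \ref{hyp:V}, and let $\phi$ and $\cM$ satisfy \eqref{eq:barrier}. Choose sufficiently fine covers of $\cS_1$ and $\cS_2$, then a sufficiently fine cover $\cG^0$ of $\cS_0$, and suppose that \eqref{eq:target} holds. Then for every small enough $\rho>0$ there is $\rho'>0$ such that, uniformly in $u_0\in B(\phi,\rho')$,
\begin{equation}\label{eq:main}
\bbE_{u_0}\big[\tau_{\cB_\rho(\cM)}\big]=\frac1{\cC^*_\e}\sum_{\G\in\cG^0}a_\e(D_\G)\,m(\G)\,\big(1+O(\om(\e))\big).
\end{equation}
The error is $O(\sqrt\e)$ if $V\in C^3$, and $O(\e)$ if $V\in C^4$. In the case of Remark \ref{rem:target}, all the factors $a_\e(D_\G)$ are equal to $1$.
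\end{theorem}

Under a perturbation of $(\g,V)$, stationary points may appear or disappear, but the arcs persist.

\begin{theorem}\label{th:uniform}
In the setting of Theorem \ref{th:main}, let $\e_k\to0$, $\g_k\to\g$ and $V_k\to V$ in $C^n_{loc}$. Suppose that the $V_k$ satisfy Assumptions \ref{hyp:V} with the same $c_0$ and the same compact interval. Then each arc of the three covers is the $C^1$ limit, up to parametrization, of arcs of the same type for $(\g_k,V_k)$. Keep the graph and the sets $\cB_\rho(\cM)$ and $B(\phi,\rho')$, and compute the weights and masses along these arcs. Then \eqref{eq:main} holds for the equation with parameters $(\g_k,V_k,\e_k)$, with error $O(\om(\e_k))$.
\end{theorem}

No relation between $\e_k$ and $(\g_k,V_k)$ is required, so the error is uniform in a neighborhood of $(\g,V)$. We now give more explicit forms of the result.

\begin{corollary}\label{cor:main}
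In the setting of Theorem \ref{th:main}, write $\bbE_\phi[\tau_{\cB_\rho(\cM)}]=\Pi(\e)e^{(\hS-S_0)/\e}$.
\begin{enumerate}
\item[(i)] Suppose that the points of $\cS\cup\cS_0$ are non-degenerate. Then \eqref{eq:main} holds with one edge for each $\sigma\in\cS$ such that $\la_1(\sigma)<0$, one mass for each $\psi\in\cS_0$, and
\[
w(\sigma)=\frac{|\la_1(\sigma)|\,e^{-\hS/\e}}{2\pi\sqrt{|\Det\cH_\sigma|}},\qquad m(\psi)=\frac{e^{-S_0/\e}}{\sqrt{\Det\cH_\psi}}.
\]
In particular, the error in \eqref{eq:classical} is $O(\om(\e))$.
\item[(ii)] If $\cS_0\subset D_\phi$, then $c\sqrt\e\le\Pi(\e)\le C/\e$. Both orders occur for smooth $V$.
\item[(iii)] If $V$ is real analytic, then $\Pi(\e)\sim\Pi_0\e^\alpha$ with $\Pi_0>0$ and $\alpha\in\mathbb Q$. If moreover $\cS_0\subset D_\phi$, then $\alpha=-(\frac12-\frac1{2k})\pm(\frac12-\frac1{2k'})$ for some integers $k,k'\ge1$.
\end{enumerate}
\end{corollary}

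\begin{corollary}\label{cor:example}
Take Neumann boundary conditions, and let $V$ satisfy Assumptions \ref{hyp:V} and $\inf V''>-\g\pi^2$. Let $x_1<x_0<x_2$ be such that $V(x_0)>\max(V(x_1),V(x_2))$. Suppose that $V$ is non-increasing on $(-\infty,x_1]$ and $[x_0,x_2]$, and non-decreasing on $[x_1,x_0]$ and $[x_2,\infty)$. Then, for small $\rho$,
\[
\bbE_{x_1}\big[\tau_{\cB_\rho(\{x_2\})}\big]=\frac1\e\int_{x_1}^{x_2}e^{V(s)/\e}\sqrt{d(s)}\,\dd s\int_{-\infty}^{x_0}\frac{e^{-V(s)/\e}}{\sqrt{d(s)}}\,\dd s\;\big(1+O(\om(\e))\big),
\]
where $d(s)=\prod_{k\ge1}\big(1+V''(s)/(\g\pi^2k^2)\big)$.
\end{corollary}

\begin{proposition}\label{prop:sharp}
Take Neumann boundary conditions, $V(u)=u^4/4-u^2/2$, $\phi=-1$ and $\cM=\{1\}$. If $\g$ is large and $\rho$ is small, then the ratio of $\bbE_\phi[\tau_{\cB_\rho(\cM)}]$ to the leading term of \eqref{eq:classical} is at least $1+\e/2$ for small $\e$.
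\end{proposition}

\subsection{Sketch of proof of Theorem \ref{th:main}}

Let $A$ be a small ball around $\phi$, let $B=\cB_\rho(\cM)$, and let $h(u)=\bbP_u[\tau_A<\tau_B]$. There are four steps.
\begin{enumerate}
\item From every point of $A$, the expectation of $\tau_B$ equals $\int h\,\dd\mu/\capa(A,B)$, up to an exponentially small relative error (Section \ref{sec:initial}).
\item Once a tube around each edge has been removed, the set $\{S\le\hS\}$ splits into pieces which correspond to the vertices of the graph (Section \ref{sec:geometry}).
\item The conductance of the tube around an edge $\G$ is $w(\G)(1+O(\om(\e)))$ (Section \ref{ssec:edge}). The corrections of order $\sqrt\e$ are odd functions of a Gaussian variable. The angle between the arc and $e_j$ enters only through its square, whose average is $O(\e)$ by an integration by parts.
\item The function $h$ is almost constant at the ends of the tubes, which gives the capacity and $\int h\,\dd\mu$ (Sections \ref{ssec:capacity} and \ref{ssec:mass}).
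\end{enumerate}

\section{Dirichlet form}\label{sec:form}

\subsection{The Reversible Process}

We recall some standard facts. Since $V''\ge-K$, two solutions driven by the same noise satisfy
\begin{equation}\label{eq:lip}
\norm{X_t(u)-X_t(v)}\le e^{Kt}\norm{u-v}.
\end{equation}
Hence $X$ extends to a continuous strong Markov process on $L^2$, with semigroup $P_t$. It is reversible for the finite measure
\[
\mu(\dd u)=\exp\Big(-\frac1\e\int_0^1\big(V(u)-\tfrac b2u^2\big)\dd x\Big)\,\cN(0,\e L^{-1})(\dd u).
\]
Its Dirichlet form $(\cE,\cF)$ is the closure of $\cE(f)=\e\int\norm{\nabla f}^2\dd\mu$ from smooth bounded cylindrical functions. Indeed, the diffusion associated with this form solves \eqref{eq:spde} \cite{AR}, and solutions are unique. The form is local and quasi-regular \cite{MR}. Bounded Lipschitz functions belong to $\cF$, and their gradient is bounded by their Lipschitz constant. We write $\cE_P(f)=\e\int_P\norm{\nabla f}^2\dd\mu$, and $(f)_P$ for the $\mu$-average of $f$ on $P$.

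The dimension-free Harnack inequality \cite{DRW} states that for $t>0$ and $\varkappa>1$ there is a constant $C_{t,\varkappa}$, depending only on $t$, $\varkappa$ and $K$, such that for all Borel $f\ge0$,
\begin{equation}\label{eq:harnack}
(P_tf(u))^\varkappa\le P_t(f^\varkappa)(v)\,\exp\big(C_{t,\varkappa}\norm{u-v}^2/\e\big).
\end{equation}

The sublevel sets of $S$ are bounded in $H^1$ and compact in $L^2$. The function $V(u)-bu^2/2$ is bounded below. The Gaussian large deviation principle in the uniform norm and Varadhan's lemma \cite{DZ} therefore give
\begin{equation}\label{eq:ldp}
\limsup_{\e\to0}\e\ln\mu(F)\le-\inf_FS,\qquad\liminf_{\e\to0}\e\ln\mu(P)\ge-S(u),
\end{equation}
whenever $F$ is closed and $P$ contains a neighborhood of $u$ for the uniform norm. In particular, if a closed set $F$ does not meet $\{S\le E\}$, then $\mu(F)\le e^{-(E+\de)/\e}$.

\subsection{Poincar\'e Inequalities}

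\begin{lemma}\label{lem:poincare}
The following hold for all $f\in\cF$.
\begin{enumerate}
\item[(i)] If $P$ is a ball of radius $r$, then $\int_P|f-(f)_P|^2\dd\mu\le b^{-1}e^{(K+b)r^2/2\e}\cE_P(f)$.
\item[(ii)] If $f=0$ almost everywhere on $\cB_\rho(\cM)$, then $\int f^2\dd\mu\le e^{C/\e}\cE(f)$.
\item[(iii)] For each $\eta>0$ there is $r_\eta>0$ with the following property. Let $u,v\in H^1_{bc}$, and let $P\subset B(u,r_\eta)$ and $P'\subset B(v,r_\eta)$ contain uniform neighborhoods of $u$ and $v$ respectively. Then
\[
\big(|f-(f)_{P'}|^2\big)_P\le e^{(\hS(u,v)+\eta)/\e}\,\cE(f).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By the Brascamp--Lieb inequality (see \cite{FU} for infinite dimension), a probability measure $\pi$ with a log-concave density with respect to $\cN(0,\e L^{-1})$ satisfies $\operatorname{Var}_\pi f\le b^{-1}\e\int\norm{\nabla f}^2\dd\pi$. The measure $\one_{B(u,r)}e^{-(K+b)\norm{\cdot-u}^2/2\e}\mu$ has such a density. Comparing it with $\mu$ on the ball gives (i).

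The function $V(u)-bu^2/2$ is the sum of a convex function and a bounded function. Hence $\mu$ satisfies a global Poincar\'e inequality with constant $e^{C/\e}$. Since $\mu(\cB_\rho(\cM))\ge e^{-C/\e}\mu(L^2)$, this gives (ii).

For (iii), let $2(K+b)r_\eta^2=\eta/2$. Along a nearly optimal path, choose points $u=u_0,\dots,u_k=v$ with $S(u_i)<\hS(u,v)+\eta/4$ and $\norm{u_{i+1}-u_i}\le r_\eta$. Set $P_0=P$, $P_k=P'$, and $P_i=B(u_i,r_\eta)$ otherwise. Both $P_i$ and $P_{i+1}$ lie in $B(u_i,2r_\eta)$. By (i) and \eqref{eq:ldp}, the average of $|f-(f)_{B(u_i,2r_\eta)}|^2$ on each of them is at most $b^{-1}e^{(\hS(u,v)+3\eta/4)/\e}\cE(f)$. The triangle inequality concludes the proof.
\end{proof}

\subsection{Potential Theory}

Let $B=\cB_\rho(\cM)$, and let $A$ be a ball at positive distance from $B$. The process killed on $B$ corresponds to the space $\cF_B$ of functions of $\cF$ whose quasi-continuous version vanishes quasi-everywhere on $B$. By Lemma \ref{lem:poincare}(ii), $\cE$ is coercive on $\cF_B$. We use the following facts from \cite[Chapters 2 and 4]{FOT}, which apply to quasi-regular forms by \cite[Chapter VI]{MR}.

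The functions $T(u)=\bbE_u[\tau_B]$ and $h(u)=h_{A,B}(u)=\bbP_u[\tau_A<\tau_B]$ are quasi-continuous elements of $\cF_B$. The capacity $\capa(A,B)=\cE(h)$ is the minimum of $\cE(f)$ over the $f\in\cF_B$ with $f\ge1$ quasi-everywhere on $A$. There is a probability measure $\nu_A$ on $A$ such that, for quasi-continuous $f\in\cF_B$,
\begin{equation}\label{eq:potential}
\cE(T,f)=\int f\,\dd\mu,\qquad\cE(h,f)=\capa(A,B)\int f\,\dd\nu_A .
\end{equation}
Taking $f=h$, $f=T$ and $f=h\wedge x$ with $0<x\le1$, we obtain
\begin{equation}\label{eq:magic}
\int T\,\dd\nu_A=\frac{\int h\,\dd\mu}{\capa(A,B)},\qquad\cE(h\wedge x)=x\capa(A,B).
\end{equation}

\section{Initial condition}\label{sec:initial}

\subsection{Short Time Control}

For $u\in H^1_{bc}$, let $X^0_t(u)$ be the solution of \eqref{eq:spde} with $\e=0$.

\begin{lemma}\label{lem:short}
Let $u\in H^1_{bc}$ and $d>0$. There is a positive function $\Lambda$ on $(0,1]$, with $\Lambda(t)\to\infty$ as $t\to0$, such that for each $t$ and all $v\in B(u,e^{-K}d/2)$,
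\[
\bbP_v\Big[\sup_{s\le t}\norm{X_s-X_s^0(u)}>d\Big]\le e^{-\Lambda(t)/\e}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:lip}, it is enough to treat $v=u$ with $d/2$ in place of $d$. Since $V'$ is locally Lipschitz, Gronwall's lemma applied to the mild equation gives $d'>0$ such that $\norm{X_s-X^0_s(u)}_\infty\le d/2$ as long as $s\le 1$ and the stochastic convolution has stayed below $d'$ in the uniform norm. On $[0,1]\times[0,t]$, this convolution is $\sqrt\e$ times a continuous centered Gaussian field of variance at most $C\sqrt t$. Borell's inequality gives the result with $\Lambda(t)=c/\sqrt t$.
\end{proof}

The next lemma turns a bound on the energy into a pointwise bound.

\begin{lemma}\label{lem:pointwise}
Let $u\in H^1_{bc}$ and $d,\eta>0$. For all small enough $t$, and then all small enough $r$, there is $\de>0$ with the following property. If $f\in\cF$ satisfies $0\le f\le1$ and $\cE_{B(u,d)}(f)\le e^{-(S(u)+\eta)/\e}$, then for all $v\in B(u,r)$,
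\[
\bbP_v[X\text{ leaves }B(u,d)\text{ before }t]+\big|P_tf(v)-(f)_{B(u,r)}\big|\le e^{-\de/\e}.
\]
\end{lemma}

\begin{proof}
We may decrease $d$ so that $(K+b)d^2<\eta$. Lemma \ref{lem:short} bounds the first term as soon as $X^0(u)$ stays in $B(u,d/2)$ up to time $t$ and $r$ is small.

Let $g=|f-(f)_{B(u,d)}|\one_{B(u,d)}$. By Lemma \ref{lem:poincare}(i) and \eqref{eq:ldp}, we have $\int g^2\dd\mu\le e^{-\eta/3\e}\mu(B(u,r))$ for each fixed $r<d$. Hence $(f)_{B(u,r)}$ is exponentially close to $(f)_{B(u,d)}$. Averaging \eqref{eq:harnack} over $B(u,r)$ and using the invariance of $\mu$, we also get
\[
(P_tg(v))^2\le e^{4C_{t,2}r^2/\e}\big(P_t(g^2)\big)_{B(u,r)}\le e^{(4C_{t,2}r^2-\eta/3)/\e}.
\]
This is exponentially small if $r$ is small. Finally, $|P_tf(v)-(f)_{B(u,d)}|\le P_tg(v)+\bbP_v[X_t\notin B(u,d)]$.
\end{proof}

\subsection{Uniformity in the initial condition}

\begin{proposition}\label{prop:initial}
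Let $B=\cB_\rho(\cM)$. Suppose that for some $d,\alpha>0$ the ball $B(\phi,d)$ is at positive distance from $B$ and $\capa(B(\phi,d),B)\le e^{-(S(\phi)+2\alpha)/\e}$. If $r$ is small enough and $A=B(\phi,r)$, then uniformly in $v\in A$,
\[
\bbE_v[\tau_B]=\frac{\int h_{A,B}\,\dd\mu}{\capa(A,B)}\big(1+O(e^{-\de/\e})\big).
\]
\end{proposition}

\begin{proof}
Let $M=\sup_AT$ and $Z=\mu(A)^{-1}\int h\,\dd\mu\ge1$. By \eqref{eq:magic}, it is enough to prove that $M$ is finite and that the oscillation of $T$ on $A$ is at most $Me^{-\de/\e}$. Since the capacity increases with $A$, \eqref{eq:magic} and \eqref{eq:ldp} give
\begin{equation}\label{eq:M}
M\ge Z\,e^{3\alpha/2\e}.
\end{equation}

\emph{Step 1: replacing $T$ by $P_tT$.} By \eqref{eq:potential} and Lemma \ref{lem:poincare}(ii), $\int T^2\dd\mu\le e^{C/\e}$. Hence $(P_t(T^2))_A\le e^{C_0/\e}$, where $C_0>0$ does not depend on $t$ or $r$. By Lemma \ref{lem:short}, we can fix $t\le1$ so small that $\bbP_v[\tau_B\le t]\le e^{-(C_0+1)/\e}$ for $v$ near $\phi$. We also take $t$ small enough for Lemma \ref{lem:pointwise}, with $u=\phi$ and $\eta=\alpha$.

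For small $r$, \eqref{eq:harnack} gives $P_t(T^2)\le e^{(C_0+1)/\e}$ on $A$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:early}
\bbE_v[T(X_t);\tau_B\le t]\le1\qquad(v\in A).
\end{equation}
The Markov property now shows that $|T-P_tT|\le2$ on $A$. In particular $M<\infty$.

\emph{Step 2: truncation.} Let $T_1(u)=\bbE_u[\tau_{A\cup B}]\le T(u)$. By the strong Markov property, $0\le T-T\wedge M\le T_1$. Reversing time on $[0,s]$, we get
\begin{align*}
\int_A\bbE_v[T_1(X_t);\tau_B>t]\,\mu(\dd v)
&=\int_t^\infty\bbP_\mu\big[X_0\in A,\ \tau_B>s,\ X\notin A\text{ on }[t,s]\big]\dd s\\
&\le\int_t^\infty\bbP_\mu[s-t<\tau_A\le s<\tau_B]\,\dd s\le t\int h\,\dd\mu .
\end{align*}
With \eqref{eq:early}, this yields $(P_tT_1)_A\le2Z$. For $1<\varkappa<2$ and $v\in A$, \eqref{eq:harnack} and H\"older's inequality give
\[
(P_tT_1(v))^\varkappa\le e^{4C_{t,\varkappa}r^2/\e}\,(P_tT_1)_A^{2-\varkappa}\,\big(P_t(T^2)\big)_A^{\varkappa-1}
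\le2Z\,e^{(4C_{t,\varkappa}r^2+(\varkappa-1)C_0)/\e}.
\]
We choose $\varkappa$ close to $1$ and then $r$ small. This gives $P_tT_1\le2Ze^{\alpha/\e}$ on $A$. By \eqref{eq:M} and Step 1, the function $f=(T\wedge M)/M$ satisfies $|T/M-P_tf|\le e^{-\de/\e}$ on $A$.

\emph{Step 3: the energy of $f$.} Let $\chi=h_{B(\phi,d),B}$. The function $\chi^2(1-f)$ is non-negative and belongs to $\cF_B$, so $\cE(T,\chi^2(1-f))\ge0$. We have $\nabla T=M\nabla f$ on $\{f<1\}$, and $\nabla f=0$ on $\{f=1\}$. Therefore
\[
\int\chi^2\norm{\nabla f}^2\dd\mu\le2\int\chi\norm{\nabla f}\,\norm{\nabla\chi}\,\dd\mu .
\]
It follows that $\cE_{B(\phi,d)}(f)\le4\cE(\chi)\le e^{-(S(\phi)+\alpha)/\e}$. By Lemma \ref{lem:pointwise}, the oscillation of $P_tf$ on $A$ is exponentially small.
\end{proof}

\section{Geometry of the potential}\label{sec:geometry}

\subsection{Valleys}\label{ssec:valleys}

Since $V''\ge-K$, we have for $0\le x\le1$
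\begin{equation}\label{eq:semiconvex}
S((1-x)u+xv)\le(1-x)S(u)+xS(v)+\tfrac K2x(1-x)\norm{u-v}^2 .
\end{equation}
If $S(u)<E$, every point of $\{S<E\}$ close enough to $u$ in $L^2$ is thus joined to $u$ by a segment in $\{S<E\}$. By compactness of the sublevel sets, $S$ therefore attains its infimum on each component of $\{S<E\}$. In particular, $\cS_0$ is a non-empty compact set of local minima, and $0\le\la_1<\la_2$ on it.

Let $S(u)\le\hS$. We say that $u$ is \emph{regular} if all small enough balls centered at $u$ meet exactly one valley, denoted by $D(u)$. The map $u\mapsto D(u)$ is locally constant on the set of regular points. We say that $u$ is \emph{descending} if $S(u)<\hS$ or if $u$ is not stationary.

\begin{lemma}\label{lem:regular}
Every point of $\{S\le\hS\}\setminus\cS$ is regular. In particular, descending points are regular.
\end{lemma}

\begin{proof}
The case $S(u)<\hS$ follows from \eqref{eq:semiconvex}. Let $S(u)=\hS$. Suppose that $v_k\to u$ in $L^2$ and $S(v_k)\le\hS$. Then $v_k\to u$ uniformly and weakly in $H^1$, and $\limsup\norm{v_k'}\le\norm{u'}$. Hence $v_k\to u$ in $H^1$, and it is enough to consider $H^1$ neighborhoods of $u$.

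If $u$ is not stationary, then $S$ is a submersion near $u$ and the claim is clear. Otherwise $\la_2(u)<0$. Take a small disc $Q$ in the plane spanned by $e_1(u)$ and $e_2(u)$, and then a much smaller $H^1$ ball $O$ in the orthogonal complement of this plane, both centered at $0$. Then $S$ is concave on each slice $u+z+Q$ with $z\in O$, and $S<\hS$ on the connected set $u+O+\partial Q$. By concavity, each point of a slice is joined to the boundary of the slice by a segment along which $S$ does not increase. So $u+O+Q$ meets only one valley. This valley contains $u+ye_1(u)$ for small $y\ne0$.
\end{proof}

\subsection{Arcs}

\begin{lemma}\label{lem:arcs}
For every $\eta>0$, the sets $\cS_0$ and $\cS_1$ have $\eta$-covers by arcs of type $1$, and $\cS_2$ has an $\eta$-cover by arcs of type $2$. Along any arc of type $j$,
\begin{equation}\label{eq:arc}
\nabla S(\G)=U'e_j,\qquad U''=\la_j,\qquad\norm{\G'-e_j}_{H^2}\le C|U'| .
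\end{equation}
\end{lemma}

\begin{proof}
Write $\nabla S(\G)=\kappa e_j$. Since $\bra{\G',e_j}=1$, we have $U'=\kappa$. Differentiating gives $\cH_\G\G'=\kappa'e_j+\kappa e_j'$. The component of this identity along $e_j$ is $\kappa'=\la_j$. The orthogonal component is $\cH_\G(\G'-e_j)=\kappa e_j'$, and $\cH_\G$ is invertible on $e_j^\perp$. This proves \eqref{eq:arc}.

Let $\cK$ be one of the three sets and $j$ the corresponding type. The eigenvalues being simple, the map
\[
F:H^2_{bc}\times\R\to L^2,\qquad F(u,\kappa)=\nabla S(u)-\kappa e_j(u),
\]
is of class $C^{n-2}$. At $(\sigma,0)$ with $\sigma\in\cK$, its differential is $(v,k)\mapsto\cH_\sigma v-ke_j$. Since $\la_i(\sigma)\ne0$ for $i\ne j$, this differential is onto, and its kernel is spanned by $(e_j,\la_j)$. For small $\eta$, the set of points of $\cG_j$ at $H^2$ distance less than $\eta$ from $\cK$ is thus a one dimensional manifold, tangent to $e_j$ at the points of $\cK$. We can parametrize it so that $\bra{\G',e_j}=1$. Then $\ell(\G')>0$, so each component is an interval and not a circle.

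Finitely many components meet $\cK$, each in a compact set. It remains to find on each of them, beyond either extreme point of $\cK$, a point where $S\ne S(\cK)$. If there were none, then by \eqref{eq:arc} the points beyond this extreme point would be stationary, with $\la_j=0$ and $S=S(\cK)$. In each of the three cases they would belong to $\cK$, which is absurd.
\end{proof}

\subsection{Tubes}\label{ssec:tubes}

Fix first covers of $\cS_1$ and $\cS_2$, fine enough for their unions $\Sigma_1$ and $\Sigma_2$ to be disjoint. Then $\Sigma_j$ is a neighborhood of $\cS_j$ in $\cG_j$. In this subsection, $c$ and $C$ depend only on $V$, $\g$ and these sets. We shall choose successively a small $\theta\in(0,\frac12)$, a small $r$, and a small $\eta$. The covers of Theorem \ref{th:main} are arbitrary $\eta$-covers. They lie in the interior of $\Sigma_1\cup\Sigma_2$, and $|U-\hS|\le C\eta$ on them.

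Along an arc of $\Sigma_j$, set $\zeta_s(u)=\bra{u-\G(s),e_j(s)}$. Then
\begin{equation}\label{eq:J}
\partial_s\zeta_s(u)=-J,\qquad J=1-\bra{u-\G(s),e_j'(s)}.
\end{equation}
The parameters $s$ with $\norm{u-\G(s)}\le2r$ lie in an interval of length $O(r)$, on which $J=1+O(r)$. For small $r$, a point thus has at most one representation
\[
u=\G(s)+v,\qquad \G(s)\in\Sigma_j,\qquad v\perp e_j(s),\qquad\norm v\le2r .
\]
By the implicit function theorem, $s$ is a $C^1$ function of $u$, and $\nabla s=e_j/J$. If $j=2$, we write $v=ye_1(s)+z$ with $z\perp e_1(s),e_2(s)$. The \emph{tube} of an arc $\G$ is the open set
\[
N(\G)=\begin{cases}\{s_-<s<s_+,\ \norm v<r\}&\text{if }j=1,\\ \{s_-<s<s_+,\ |y|<2\theta r,\ \norm z<r\}&\text{if }j=2.\end{cases}
\]
For small $r$ and $\eta$, the closed tubes are disjoint from each other and from $\{\phi\}\cup\cM$.

Since $\nabla S(\G(s))$ is orthogonal to $v$, we have
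\[
S(\G(s)+v)=U(s)+\tfrac12\bra{v,\cH_{\G(s)}v}+R(v),
\]
where
\begin{equation}\label{eq:defR}
R(v)=\int_0^1\big[V(\G+v)-V(\G)-V'(\G)v-\tfrac12V''(\G)v^2\big]\dd x .
\end{equation}
The function $V''$ is locally Lipschitz and bounded below. Hence $V''(\G+v)-V''(\G)\ge-C|v|$ pointwise, however large $v$ is. It follows that
\begin{equation}\label{eq:R}
R(v)\ge-C\norm v\,\norm v_\infty^2,\qquad \dd R(v)[v]\ge-C\norm v\,\norm v_\infty^2 .
\end{equation}

\begin{lemma}\label{lem:tubes}
Let $\G$ be an arc of the cover of $\cS_j$, and let $u\in\overline{N(\G)}$ satisfy $S(u)\le\hS$.
\begin{enumerate}
\item[(i)] If $j=1$, then $\norm v<r$ and $U(s)\le\hS$. If $U(s)<\hS$, then $u$ is descending and $D(u)$ is the valley of $\G(s)$.
\item[(ii)] If $j=2$, then $\norm z<r$ and $U(s)\le\hS+Cy^2$. Each of the two sets $\{z=0,\ \theta r\le\pm y\le2\theta r\}$ lies in a valley $\G^\pm$, which contains $\sigma\pm ye_1(\sigma)$ for $\sigma\in\G\cap\cS_2$ and small $y>0$.
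\item[(iii)] If $\G$ is a ridge and $\pm y>0$, then $u$ is descending and $D(u)=\G^\pm$.
\item[(iv)] If $j=2$ and $\G$ is not a ridge, then $\G^+=\G^-$ and the points of $\G\cap\cS_2$ are regular.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The Hessian is coercive on $e_1^\perp$. For small $r$, \eqref{eq:R} gives
\begin{equation}\label{eq:coercive}
S(\G(s)+v)\ge U(s)+c\norm v_{H^1}^2,\qquad \dd S(\G(s)+v)[v]\ge c\norm v_{H^1}^2 .
\end{equation}
For small $\eta$, the first inequality gives $\norm v<r$ and $U(s)\le\hS$. If $v\ne0$, the second shows that $u$ is not stationary and that $S$ decreases strictly along the segment from $u$ to $\G(s)$.

(ii) We fix $s$ and write $S=S(y,z)$. Now \eqref{eq:R} gives $S(y,z)\ge U(s)-Cy^2+c\norm z_{H^1}^2$. For small $\theta$ and $\eta$, the point $u$ thus lies in the box $\{|y|\le2\theta r,\ \norm z_{H^1}<r\}$, and $U(s)\le\hS+Cy^2$. On this box, the Hessian of $S$ differs from $\cH_{\G(s)}$ by $O(r)$. Hence $S$ is uniformly concave in $y$ and convex in $z$ there, and
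\begin{equation}\label{eq:nonstat}
\dd S(u)[ye_1-z]\le-c\norm v_{H^1}^2 .
\end{equation}
In particular $S(y,0)\le U(s)-cy^2$. For small $\eta$, this is less than $\hS$ when $|y|\ge\theta r$. It is less than $\hS$ for all $y\ne0$ when $U(s)=\hS$. This proves (ii).

(iii) Suppose $y>0$. By \eqref{eq:nonstat}, $u$ is not stationary. We have $S(0,z)\ge U(s)\ge\hS\ge S(y,z)$. By strict concavity, $S(y',z)<\hS$ for $y<y'\le2\theta r$. By convexity, $S(2\theta r,xz)<\hS$ for $0\le x<1$. So $u$ is the endpoint of a path which otherwise lies in $\G^+$. The case $y<0$ is symmetric.

(iv) There is $s$ with $U(s)<\hS$, and the segment $\{z=0\}$ at this $s$ joins $\G^-$ to $\G^+$ inside $\{S<\hS\}$. From any point of the tube with $S<\hS$, concavity allows us to reach $|y|=2\theta r$ without increasing $S$. Convexity then allows us to reach $z=0$ inside $\{S<\hS\}$. So the tube meets only one valley, and (ii) shows that the points of $\G\cap\cS_2$ lie in its closure.
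\end{proof}

We now define the two \emph{ends} $N^\pm$ of the tube $N=N(\G)$ of an edge.
\begin{itemize}
\item For a pass, choose $s_-<s_-'<s_+'<s_+$ such that $U<\hS$ outside $(s_-',s_+')$. Set $N^-=N\cap\{s<s_-'\}$ and $N^+=N\cap\{s>s_+'\}$.
\item For a ridge, choose $y_0\in(0,\theta r)$ such that $\hS+Cy_0^2<U(s_\pm)$, with the constant of Lemma \ref{lem:tubes}(ii). Set $N^\pm=N\cap\{\pm y>y_0\}$.
\end{itemize}
By Lemma \ref{lem:tubes}, the compact set $Z^\pm=\overline{N^\pm}\cap\{S\le\hS\}$ consists of descending points with $D(u)=\G^\pm$. The same lemma gives
\begin{equation}\label{eq:core}
\partial N\cap\{S\le\hS\}\cap\overline{N\setminus(N^+\cup N^-)}=\emptyset .
\end{equation}

\subsection{Decomposition of the sublevel set}

\begin{proposition}\label{prop:decomposition}
For each edge $\G$, let $O^\pm$ be open neighborhoods of $Z^\pm$, and set $P^\pm(\G)=N^\pm\cap O^\pm$. There are finitely many disjoint open sets $O_D$, indexed by valleys and by one extra symbol $*$, such that:
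\begin{enumerate}
\item[(a)] the sets $O_D$ and the tubes of the edges cover $\{S\le\hS\}$;
\item[(b)] for each edge $\G$, the set $O_D\cap N(\G)$ is contained in the union of those $P^\pm(\G)$ for which $\G^\pm=D$;
\item[(c)] each point $u$ of $\{\phi\}\cup\cM$ lies in $O_{D(u)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal X$ be the compact set obtained by removing the tubes of the edges from $\{S\le\hS\}$. We give a label to each of its points.

Let $\G$ be a discarded arc of type $1$. There is $s_*$ with $U(s_*)>\hS$. By Lemma \ref{lem:tubes}(i), the set $\overline{N(\G)}\cap\{S\le\hS\}$ splits into two compact parts, on which $s<s_*$ and $s>s_*$. We label the first by the valley of $\G(s_-)$ if $U(s_-)<\hS$, and by $*$ otherwise. We label the second in the same way, using $s_+$. All the other points of $\mathcal X$ are regular, by Lemmas \ref{lem:regular} and \ref{lem:tubes}(iv), and we label them by $D(u)$.

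Suppose that $u\in\mathcal X$ lies on the boundary of the tube of a discarded arc of type $1$. Then $s=s_\pm$, and $U(s_\pm)<\hS$ because $U(s_\pm)\ne\hS$. By Lemma \ref{lem:tubes}(i), $u$ is regular and its label is $D(u)$. The label is therefore locally constant on $\mathcal X$. It splits $\mathcal X$ into finitely many disjoint compact sets $\mathcal X_D$.

Let $u\in\mathcal X_D$ lie in the closure of the tube $N$ of an edge $\G$. By \eqref{eq:core}, there is a sign such that $u\in Z^\pm$ and such that $N$ coincides with $P^\pm(\G)$ near $u$. Then $D=\G^\pm$. Small enough neighborhoods $O_D$ of the sets $\mathcal X_D$ thus satisfy (a), (b) and (c).
\end{proof}

\section{Estimates}\label{sec:estimates}

\subsection{Gaussian coordinates}

We use standard properties of Gaussian measures, for which we refer to \cite{Bo}. Let $\G\in H^2_{bc}$, and let $\mathcal A$ be a positive definite self-adjoint operator such that $\mathcal A-L$ is bounded. By the Cameron--Martin and Feldman--H\'ajek formulas, the density of $\mu$ with respect to $\cN(\G,\e\mathcal A^{-1})$ at the point $\G+v$ is
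\begin{equation}\label{eq:density}
\det(\mathcal AL^{-1})^{-1/2}\exp\Big(-\frac1\e\Big[S(\G)+\bra{\nabla S(\G),v}+\tfrac12\bra{v,(\cH_\G-\mathcal A)v}+R(v)\Big]\Big),
\end{equation}
where $R$ is given by \eqref{eq:defR}.

Along an arc of type $j$, let $\mathcal A_s$ have the eigenfunctions of $\cH_{\G(s)}$, with eigenvalues $|\la_k|$ for $k\ne j$ and $1$ for $k=j$. Then $\det(\mathcal A_sL^{-1})=\Delta_j$. Let $\xi$ be a white noise on $[0,1]$, and set
\[
Y_s=\mathcal A_s^{-1/2}\xi-\bra{\xi,e_j}e_j,\qquad v_s=\sqrt\e\,Y_s .
\]
This is a centered Gaussian vector in $e_j^\perp$. Since $\mathcal A_s\ge cL$, we have $\bbE\norm{Y_s}_\infty\le C$. Fernique's theorem gives $\bbE\exp(c\norm{Y_s}_\infty^2)\le C$, uniformly on $\Sigma_j$. We set $\nu=|\la_1|$ if $j=2$. If $j=1$, the term $\nu y^2$ below is absent.

\begin{lemma}\label{lem:coarea}
For every Borel function $f\ge0$ which vanishes outside $N(\G)$,
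\[
\int f\,\dd\mu=\int_{s_-}^{s_+}p(s)\,\bbE\Big[f(\G(s)+v_s)\,J\,e^{(\nu y^2-R(v_s))/\e};\ \norm{v_s}<2r\Big]\dd s .
\]
\end{lemma}

\begin{proof}
It is enough to consider bounded continuous $f$. For $u\in N(\G)$, the discussion after \eqref{eq:J} shows that
\[
I_\alpha(u)=\frac1{2\alpha}\int_{s_-}^{s_+}\one\{|\zeta_s(u)|<\alpha,\ \norm{u-\G(s)}<2r\}\,J\,\dd s
\]
is at most $1$, and tends to $1$ as $\alpha\to0$. So $\int f\dd\mu=\lim\int fI_\alpha\dd\mu$. We exchange the integrals and, for each $s$, apply \eqref{eq:density} with $\G(s)$ and $\mathcal A_s$. Under the Gaussian measure, $u=\G(s)+\zeta_se_j+v_s$, where $\zeta_s$ has law $\cN(0,\e)$ and is independent of $v_s$. The density is continuous in $\zeta_s$. For fixed $\e$ it is bounded on $B(\G(s),2r)$, because $R(v)\ge-C\norm v^2$. At $\zeta_s=0$ it equals $\Delta_j^{-1/2}e^{(-U+\nu y^2-R)/\e}$. Dominated convergence gives the formula.
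\end{proof}

For $j=1$ we need to differentiate $Y_s$ in $s$. The operator $\mathcal A_s-L$ is a $C^1$ function of $s$ with values in the bounded operators on $L^2$, and
\[
\partial_s\mathcal A_s^{-1/2}=-\frac1\pi\int_0^\infty(\mathcal A_s+x)^{-1}\mathcal A_s'(\mathcal A_s+x)^{-1}\frac{\dd x}{\sqrt x}.
\]
As an operator from $L^2$ to $H^2$, the integrand has norm at most $Cx^{-1/2}(1+x)^{-1}$. The embedding of $H^2$ in $H^1$ is Hilbert--Schmidt. Hence $Y_s=Y_{s_-}+\int_{s_-}^sY'_\sigma\,\dd\sigma$, where $Y'_s$ is linear in $\xi$ and $\bbE\norm{Y_s'}_{H^1}^2\le C$. In particular, $\sup_s\norm{Y_s}_\infty$ has Gaussian tails. For $j=2$, read $Y'_s=0$ in the next lemma.

\begin{lemma}\label{lem:laplace}
Let $r$ be small enough. Let $G$ be an event, invariant under $\xi\mapsto-\xi$, such that $\bbP[G^c]\le e^{-\de/\e}$ and $\norm{v_s}\le2r$ on $G$. Suppose that on $G$
\[
\Theta=1+\sqrt\e\,\Theta_1+O\big(\e(1+\norm{Y_s}+\norm{Y_s'})^4\big),
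\]
where $\Theta_1$ is a linear functional of $(Y_s,Y_s')$ of norm at most $C$. Then, uniformly in $s$,
\[
\bbE\big[\Theta\,e^{-R(v_s)/\e};G\big]=1+O(\om(\e)).
\]
The same holds with $e^{+R(v_s)/\e}$ if $\norm{v_s}_\infty\le C_1r$ on $G$, where $C_1$ depends only on $\Sigma_j$.
\end{lemma}

\begin{proof}
By \eqref{eq:R}, $e^{-R/\e}\le\exp(Cr\norm{Y_s}_\infty^2)$ on $G$. For small $r$, the part of $G$ where $\norm{v_s}_\infty>C_1r$ thus contributes $O(e^{-\de/\e})$. In both cases we may therefore assume that $\norm{v_s}_\infty\le C_1r$ on $G$. Then
\[
|R|/\e\le C\sqrt\e\norm{Y_s}_\infty^3\le Cr\norm{Y_s}_\infty^2,\qquad
e^{\pm R/\e}=1\pm R/\e+O\big(\e\norm{Y_s}_\infty^6e^{Cr\norm{Y_s}_\infty^2}\big).
\]
This gives the result for $n=3$. For $n=4$, we have $R/\e=\frac{\sqrt\e}6\int V'''(\G)Y_s^3\dd x+O(\e\norm{Y_s}_\infty^4)$. The terms of order $\sqrt\e$ are then odd in $\xi$, and their expectation on $G$ vanishes.
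\end{proof}

On an edge, $U$ takes the value $\hS$ but not at the endpoints. Hence
\begin{equation}\label{eq:rough}
\e\ln w(\G)\to-\hS,
\end{equation}
and a small displacement of the endpoints changes $w(\G)$ by a factor $1+O(e^{-\de/\e})$. Moreover, an integration by parts with exponentially negligible boundary terms gives
\begin{equation}\label{eq:ipp}
\int_{s_-}^{s_+}U'^2e^{\pm U/\e}\dd s=\pm\e\big[U'e^{\pm U/\e}\big]_{s_-}^{s_+}\mp\e\int_{s_-}^{s_+}U''e^{\pm U/\e}\dd s\le C\e\int_{s_-}^{s_+}e^{\pm U/\e}\dd s,
\end{equation}
with the upper sign for a pass and the lower sign for a ridge. This inequality takes the place of non-degeneracy.

\subsection{Conductance of an edge}\label{ssec:edge}

Let $\G$ be an edge, let $N=N(\G)$, and let $P^\pm$ be as in Proposition \ref{prop:decomposition}. We define
\[
\wt w(\G)=\inf\{\cE_N(f):f\in\cF,\ f=0\text{ a.e. on }P^-,\ f=1\text{ a.e. on }P^+\}.
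\]

\begin{proposition}\label{prop:edge}
For any choice of the neighborhoods $O^\pm$, we have $\wt w(\G)=w(\G)(1+O(\om(\e)))$.
\end{proposition}

We prove the two inequalities separately.

\subsubsection{Upper bound}
The test functions below are Lipschitz on $N$, so they extend to elements of $\cF$.

For a pass, choose a closed interval $I\subset(s_-',s_+')$ whose interior contains $\{U=\hS\}$. Let $f=g(s)$, where $g$ increases from $0$ to $1$ and $g'$ is proportional to $\one_I/p$. Since $\norm{\nabla s}=1/J$, Lemmas \ref{lem:coarea} and \ref{lem:laplace} give
\[
\cE_N(f)=\e\int g'^2p\;\bbE\big[J^{-1}e^{-R/\e};\norm{v_s}<r\big]\dd s=\e\Big(\int_I\frac{\dd s}p\Big)^{-1}(1+O(\om)).
\]
This is $w(\G)(1+O(\om))$.

For a ridge, let $f=g(y\sqrt{\nu(s)})$. Here $g$ increases from $0$ to $1$, and $g'(x)$ is proportional to $e^{-x^2/2\e}$ for $|x|<\frac12y_0\min\sqrt\nu$ and vanishes elsewhere. We have
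\[
\nabla y=e_1+\big(\bra{v,e_1'}-\bra{\G',e_1}\big)\nabla s .
\]
By \eqref{eq:arc}, it follows that $\nabla(y\sqrt\nu)=\sqrt\nu\,e_1+O(|U'|+\norm v)\,e_2$. The two terms are orthogonal, so
\[
\e\norm{\nabla f}^2\le\frac\nu{2\pi}e^{-\nu y^2/\e}\big(1+CU'^2+C\norm v^2\big)(1+e^{-\de/\e}).
\]
Lemmas \ref{lem:coarea} and \ref{lem:laplace} give $\cE_N(f)\le\frac1{2\pi}\int\nu p\,(1+C\om+CU'^2)\dd s$. By \eqref{eq:ipp}, this is at most $w(\G)(1+C\om)$.

\subsubsection{Lower bound}
Let $f$ be admissible for $\wt w(\G)$. We integrate $\nabla f$ along random curves which run from $P^-$ to $P^+$ inside $N$. By Lemma \ref{lem:coarea}, the occupation measures of these curves have, for fixed $\e$, a bounded density with respect to $\mu$. Approximating $f$ by cylindrical functions then shows that the fundamental theorem of calculus holds along almost every curve.

For a pass, let $u_s=\G(s)+v_s$ and $G=\{\sup_s\norm{v_s}_\infty<r_1\}$. The points $\G(s)$ with $s\notin(s_-',s_+')$ belong to $Z^\pm$. For $r_1<r$ small enough, the curve $u_s$ therefore runs from $P^-$ to $P^+$ on $G$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:coarea},
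\[
\bbP[G]^2\le\Big(\int\bbE\big[\norm{\nabla f(u_s)}\,\norm{u_s'};G\big]\dd s\Big)^2\le\frac{\cE_N(f)}\e\int\bbE\big[\norm{u_s'}^2J^{-1}e^{R/\e};G\big]\frac{\dd s}{p(s)} .
\]
Here $u_s'=\G'+\sqrt\e Y_s'$. By Lemma \ref{lem:laplace}, the last expectation is $\norm{\G'}^2(1+O(\om))$. Since $\G'-e_1$ is orthogonal to $e_1$, \eqref{eq:arc} gives $\norm{\G'}^2\le1+CU'^2$. With \eqref{eq:ipp}, we obtain $\cE_N(f)\ge w(\G)(1-C\om)$.

For a ridge, fix $s$ and write $v_s=ye_1+z$. The variable $y$ has law $\cN(0,\e/\nu)$ and is independent of $z$. Let $G=\{|y|<2\theta r,\ \norm z_\infty<r_1\}$. By Lemma \ref{lem:tubes}(ii), if $r_1<r$ is small and $\norm z_\infty<r_1$, the segment $|y|<2\theta r$ runs from $P^-$ to $P^+$. The integral of $\norm{\nabla f}$ along it is at least $1$. For almost every $s$, this gives
\begin{align*}
\bbP[\norm z_\infty<r_1]^2&\le\frac{2\pi\e}\nu\Big(\bbE\big[\norm{\nabla f}\,e^{\nu y^2/2\e};G\big]\Big)^2\\
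&\le\frac{2\pi\e}\nu\,\bbE\big[\norm{\nabla f}^2Je^{(\nu y^2-R)/\e};G\big]\;\bbE\big[J^{-1}e^{R/\e};G\big].
\end{align*}
The last factor is $1+O(\om)$ by Lemma \ref{lem:laplace}. We multiply by $\nu p/2\pi$ and integrate in $s$. Lemma \ref{lem:coarea} yields $\cE_N(f)\ge w(\G)(1-C\om)$, and Proposition \ref{prop:edge} is proved.\qed

\subsection{Capacity}\label{ssec:capacity}

Choose $d>0$ such that the tubes of the edges are at distance more than $3d$ from $\{\phi\}\cup\cM$. From now on, $A=B(\phi,\rho')$ and $B=\cB_\rho(\cM)$ with $\rho,\rho'\le d$, and $h=h_{A,B}$.

\begin{lemma}\label{lem:level}
The neighborhoods $O^\pm$ can be chosen, independently of $\rho$ and $\rho'$, so that the following holds whenever $\limsup\e\ln\capa(A,B)\le-\hS$. For each valley $D$ there is a number $h_D\in[0,1]$, depending on $\e$, such that:
\begin{enumerate}
\item[(i)] $h_{D_\phi}=1$, and $h_D=0$ for target valleys;
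\item[(ii)] for $u\in D$ and all small enough $r'$, we have $(|h-h_D|^2)_{B(u,r')}\le e^{-\de/\e}$;
\item[(iii)] for each edge $\G$, we have $|h-h_{\G^\pm}|\le e^{-\de/\e}$ on $O^\pm$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $u,v\in D$, then $\hS(u,v)<\hS$. We apply Lemma \ref{lem:poincare}(iii) with $\eta=(\hS-\hS(u,v))/2$, and find that $(|h-(h)_{P'}|^2)_P$ is exponentially small. For $D=D_\phi$, take $v=\phi$ and $P'\subset A$. For a target valley, take $v\in\cM$ and $P'\subset B$. For any other valley, fix $v\in D$ and let $h_D$ be the average of $h$ on a small ball around $v$. The case $u=v$ shows that shrinking this ball changes $h_D$ by an exponentially small amount. This proves (i) and (ii).

Let $u\in D$ be at distance more than $2d$ from $\{\phi\}\cup\cM$. The ball $B(u,d)$ does not meet $A\cup B$. By the Markov property, $|h-P_th|$ is bounded by the probability of leaving this ball before $t$. Lemma \ref{lem:pointwise} and (ii) give $|h-h_D|\le e^{-\de/\e}$ on a ball around $u$, whose radius does not depend on $\rho$ or $\rho'$.

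This covers the points of $Z^\pm$ with $S<\hS$. Any other $u\in Z^\pm$ is not stationary. For small $t>0$, we then have $S(X_t^0(u))<\hS$, so that $X^0_t(u)\in D(u)=\G^\pm$, and the previous paragraph applies to this point. By Lemma \ref{lem:short}, the process started near $u$ avoids $A\cup B$ up to time $t$, and is then in the ball just found around $X_t^0(u)$, except with exponentially small probability. So the bound also holds near $u$. We conclude by compactness of $Z^\pm$.
\end{proof}

We fix these neighborhoods, and then the sets $O_D$ of Proposition \ref{prop:decomposition}.

\begin{proposition}\label{prop:capacity}
We have $\e\ln\cC^*_\e\to-\hS$, and $\e\ln a_\e(D)\to0$ for $D\in\cD$. There is $\rho_0>0$ such that, for $\rho,\rho'\le\rho_0$ and $D\in\cD$,
\[
\capa(A,B)=\cC_\e^*\,(1+O(\om(\e))),\qquad h_D=a_\e(D)\,(1+O(\om(\e))).
\]
\end{proposition}

\begin{proof}
Let $\wt Q$ be the quadratic form in \eqref{eq:conductance} with the weights $\wt w$ in place of $w$. Let $\wt a$ be its minimizer under the same constraints, and set $\wt a(*)=0$.

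\emph{Upper bound.} Take non-negative Lipschitz functions $\chi_D$ and $\chi_\G$, independent of $\e$, supported in $O_D$ and $N(\G)$. We choose them so that their sum is at most $1$, and equals $1$ on an open neighborhood $\Omega$ of $\{S\le\hS\}$. For each edge, let $f_\G$ be admissible for $\wt w(\G)$, with values in $[0,1]$. Set
\[
F_\G=\wt a(\G^-)+\big(\wt a(\G^+)-\wt a(\G^-)\big)f_\G,\qquad f=\sum_D\wt a(D)\chi_D+\sum_\G\chi_\G F_\G .
\]
By Proposition \ref{prop:decomposition}(b), $f=F_\G$ almost everywhere on $\Omega\cap N(\G)$. On $\Omega$, outside the supports of the $\chi_\G$, the function $f$ is locally constant. Hence
\[
\norm{\nabla f}\le\sum_\G\one_{N(\G)}\norm{\nabla F_\G}+C\one_{\Omega^c},\qquad\mu(\Omega^c)\le e^{-(\hS+\de)/\e}.
\]
By Proposition \ref{prop:decomposition}(c), $f=1$ near $A$ and $f=0$ near $B$ if $\rho_0\le d$ is small. We optimize over the $f_\G$, and bound the cross term using \eqref{eq:rough} and Proposition \ref{prop:edge}. This gives
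\begin{equation}\label{eq:upper}
\capa(A,B)\le\wt Q(\wt a)+e^{-(\hS+\de)/\e}.
\end{equation}
In particular, Lemma \ref{lem:level} applies.

On the other hand, Lemma \ref{lem:poincare}(iii) with $P\subset A$ and $P'\subset B$ shows that $\liminf\e\ln\capa(A,B)\ge-\hS$. So $\wt Q(\wt a)>0$, and some edge joins $\cD$ to a target valley.

\emph{Lower bound.} By Lemma \ref{lem:level}(iii), we may truncate and rescale $h$ to obtain a function admissible for $\wt w(\G)$. Thus
\[
\cE_{N(\G)}(h)\ge\wt w(\G)\big(|h_{\G^+}-h_{\G^-}|-2e^{-\de/\e}\big)_+^2 .
\]
Let $\bar h(D)=h_D$ for $D\in\cD$, and $\bar h(D)=0$ otherwise. Every edge which leaves $\cD$ ends in a target valley. Summing over the disjoint tubes, we get
\begin{equation}\label{eq:lower}
\capa(A,B)\ge\wt Q(\bar h)-e^{-(\hS+\de)/\e}=\wt Q(\wt a)+\wt Q(\bar h-\wt a)-e^{-(\hS+\de)/\e}.
\end{equation}

\emph{Conclusion.} All the weights are $e^{-(\hS+o(1))/\e}$, and the valleys of $\cD$ are connected to $D_\phi$. Therefore \eqref{eq:upper} and \eqref{eq:lower} give
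\[
\capa(A,B)=\wt Q(\wt a)(1+O(e^{-\de/\e})),\qquad h_D=\wt a(D)+O(e^{-\de/\e})\quad(D\in\cD).
\]
By Kirchhoff's spanning tree formulas \cite[Chapter II]{Bol}, $\cC^*_\e$ and $a_\e(D)$, for $D\in\cD$, are ratios of non-zero homogeneous polynomials in the weights, with non-negative coefficients. These ratios have degrees $1$ and $0$ respectively. With \eqref{eq:rough}, this proves the first sentence of the proposition. It also shows that replacing $w$ by $\wt w=w(1+O(\om))$ changes these quantities by factors $1+O(\om)$.
\end{proof}

\subsection{Mass of the equilibrium potential}\label{ssec:mass}

\begin{proposition}\label{prop:mass}
If \eqref{eq:target} holds and $\rho,\rho'\le\rho_0$, then
\[
\int h\,\dd\mu=\sum_{\G\in\cG^0}a_\e(D_\G)\,m(\G)\,(1+O(\om(\e))).
\]
\end{proposition}

\begin{proof}
We build disjoint tubes $N(\G)$ of small radius around the arcs $\G\in\cG^0$, as in Section \ref{ssec:tubes}. Lemmas \ref{lem:coarea} and \ref{lem:laplace} give $\mu(N(\G))=m(\G)(1+O(\om))$. Since $\min U=S_0$, we have $\e\ln m(\G)\to-S_0$. By Proposition \ref{prop:capacity}, it remains to prove that
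\begin{equation}\label{eq:rest}
\int g\,\dd\mu\le e^{-(S_0+\de)/\e},\qquad\text{where }g=\Big|h-\sum_{\G\in\cG^0}h_{D_\G}\one_{N(\G)}\Big|\le1 .
\end{equation}
By \eqref{eq:ldp} and compactness, it is enough to bound the integral of $g$ over a small ball $P$ around each point $u$ of $\{S\le S_0\}$.

Suppose first that $u\in\cS_0$ lies on the arc $\G$. If $P$ is small, then $P\subset N(\G)$, and $S\ge S_0$ on $P$ because $u$ is regular. So $\mu(P)\le e^{-(S_0-o(1))/\e}$, and Lemma \ref{lem:level}(ii) gives the bound.

Suppose now that $u\notin\cS_0$. Then $u$ lies in no valley of $\cD$. By \eqref{eq:coercive} it lies in no closed tube of $\cG^0$, so $g=h$ near $u$. By \eqref{eq:target}, there are $\psi\in\cM$ and $\eta>0$ such that
\[
\hS(u,\psi)-S(u)\le\hS-S_0-5\eta .
\]
Since $S$ is lower semicontinuous, we can take $P\subset B(u,r_\eta)$ with $\mu(P)\le e^{-(S(u)-\eta)/\e}$. We apply Lemma \ref{lem:poincare}(iii) to $h\wedge x$, with $P'=B\cap B(\psi,r_\eta)$. By \eqref{eq:magic}, for all $0<x\le1$,
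\[
x^2\mu(P\cap\{h>x\})\le\mu(P)\,e^{(\hS(u,\psi)+\eta)/\e}\,x\capa(A,B)\le x\,e^{-(S_0+2\eta)/\e}.
\]
We integrate this bound on $\mu(P\cap\{h>x\})$ over $x\ge e^{-C/\e}$, with $C$ large, and use the bound $\mu(P)$ for smaller $x$. This gives $\int_Ph\,\dd\mu\le e^{-(S_0+\eta)/\e}$ and proves \eqref{eq:rest}.
\end{proof}

\subsection{Proof of Theorems \ref{th:main} and \ref{th:uniform}}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\rho\le\rho_0$. By Proposition \ref{prop:capacity}, $\e\ln\capa(B(\phi,\rho_0),B)\to-\hS<-S(\phi)$. So Proposition \ref{prop:initial} applies to $A=B(\phi,\rho')$ for small $\rho'$. We insert the estimates of Propositions \ref{prop:capacity} and \ref{prop:mass}, and obtain \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:uniform}]
A linear time change multiplies $(\g_k,V_k,\e_k)$ by $\g/\g_k$. It does not change the sets $\cG_j$, and it multiplies both sides of \eqref{eq:main} by the same factor. We may thus assume that $\g_k=\g$. We keep all the sets constructed for $V$: the valleys, the tubes and their ends, and the sets $O^\pm$ and $O_D$. The process, the measure and the form are now those of $(V_k,\e_k)$.

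The functions $V_k''$ and $V_k(u)-bu^2/2$ are bounded below uniformly in $k$, and $V_k\to V$ locally uniformly. Hence \eqref{eq:ldp} holds along the sequence, with the same function $S$. The constants in \eqref{eq:lip}, \eqref{eq:harnack} and Lemma \ref{lem:poincare} are uniform. Lemma \ref{lem:short} holds with the deterministic flow of $V$, since $V_k'-V'$ adds only $o(1)$ in Gronwall's lemma. Sections \ref{sec:initial}, \ref{ssec:capacity} and \ref{ssec:mass} use nothing else about the coefficients, except \eqref{eq:rough}, Proposition \ref{prop:edge}, and the estimates of $\mu(N(\G))$ and $m(\G)$ for $\G\in\cG^0$. We check these now.

With $F$ as in Lemma \ref{lem:arcs}, the map $(u,\kappa)\mapsto(F(u,\kappa),\ell(u))$ has an invertible differential at the points of $\cK$, because $\ell(e_j)>0$. The same is then true along the arcs of a fine enough cover. The corresponding maps for $V_k$ converge to it in $C^1$ on bounded sets. The inverse function theorem gives arcs $\G_k$ for $V_k$ which, parametrized by $\ell$, converge to $\G$ in $C^1$. Their potentials $U_k$ converge uniformly. Thus \eqref{eq:rough}, \eqref{eq:ipp} and $\e\ln m\to-S_0$ remain true. The constants in \eqref{eq:arc}, \eqref{eq:R} and Lemma \ref{lem:laplace} are uniform in $k$.

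The coordinates $(s,y,z)$ attached to $\G_k$ converge uniformly to those attached to $\G$. For large $k$, the fixed tube $N(\G)$ is therefore contained in a slightly longer and wider tube around $\G_k$, and it contains a slightly shorter and thinner one. The test functions of the upper bound, built on the larger tube, are admissible, because they vary only at a positive distance from $N^\pm$. The curves of the lower bound, built in the smaller tube, still run from $P^-$ to $P^+$. For $\G\in\cG^0$, the two tubes give upper and lower bounds on $\mu(N(\G))$. Moving the endpoints slightly changes weights and masses by factors $1+O(e^{-\de/\e})$. The three estimates follow, with the weights and masses of the arcs $\G_k$.
\end{proof}

\subsection{Explicit formulas and optimality}

\begin{proof}[Proof of Corollary \ref{cor:example}]
Let $\bar u=\int_0^1u\,\dd x$. On each hyperplane $\{\bar u=s\}$, the function $S$ is strictly convex and is minimal at the constant $s$, where it equals $V(s)$. So the stationary points are constants and $\hS=V(x_0)$. There are two valleys, on which $\bar u<x_0$ and $\bar u>x_0$. From any point of the second, $x_2$ can be reached without increasing $S$, so \eqref{eq:target} holds.

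Since $\la_2$ is bounded below by a positive constant, we may take $\cS_2=\emptyset$. The arcs are intervals of constant functions, with $U=V$ and $\Delta_1$ proportional to $d$. There is a single pass, around the interval $[x_1,x_2]\cap\{V=V(x_0)\}$, and a single arc in $\cG^0$. Formula \eqref{eq:main} becomes $m/w=\e^{-1}\int p\,\dd s\int p^{-1}\dd s$. Extending the two ranges of integration produces an exponentially small relative error.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
(i) The set $\cS$ is finite, and we may choose $\beta$ so that $\cS_2=\emptyset$. Since $U''=\la_1$, a short arc around $\sigma\in\cS$ is a pass exactly when $\la_1(\sigma)<0$. The same identity shows that $U\in C^n$. Moreover $\Delta_1=\det(\mathcal A_sL^{-1})$ is of class $C^{n-2}$ in $s$. The one dimensional Laplace method gives the stated values of $w$ and $m$, with relative error $O(\om)$. By Kirchhoff's formulas, this error carries over to \eqref{eq:main}.

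(ii) Let $E=\hS$ on an edge and $E=S_0$ on an arc of $\cG^0$. The function $U-E$ has a constant sign and vanishes at an interior point, and $U''$ is bounded. Hence
\[
c\le I:=\e^{-1/2}\int_{s_-}^{s_+}e^{-|U-E|/\e}\dd s\le C\e^{-1/2}.
\]
Up to bounded factors, $e^{E/\e}$ times a mass or a ridge weight equals $I$, and $e^{E/\e}$ times a pass weight equals $1/I$. The conductance $\cC_\e^*$ is comparable to the maximum, over the paths from $D_\phi$ to the target, of the smallest weight on the path. This gives the bounds.

The order $1/\e$ occurs in Corollary \ref{cor:example} when $V$ is constant near $x_1$ and near $x_0$. For the order $\sqrt\e$, take $V$ with the same monotonicity, with $V''(x_1)>0$, and with $V''\ge-\g\pi^2$, equality holding near $x_0$. The two valleys are as before, and $\cS_0=\{x_1\}$. The functions $x_0+s\cos(\pi x)$, for small $s$, belong to $\cS_2$. The arc which contains them has $\G^+\ne\G^-$, so it is a ridge by Lemma \ref{lem:tubes}(iv). Its integral $I$ is of order $\e^{-1/2}$.

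(iii) If $V$ is analytic, then so are the map $F$ of Lemma \ref{lem:arcs}, the arcs, and $U$. As $U(s_\pm)\ne E$, the function $U-E$ has finitely many zeros, all of finite even order. Let $2k$ be the largest order. Then $I\sim C\e^{1/(2k)-1/2}$, and the same holds with any positive continuous factor in the integrand. There are no cancellations in Kirchhoff's formulas, so $\Pi(\e)\sim\Pi_0\e^\alpha$ with $\alpha$ rational. The form of $\alpha$ follows from the description of $\cC^*_\e$ in (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
For $\g>\pi^{-2}$, the only saddle is $0$, with $S(0)=0$ and $\la_1(0)=-1$. We use the test function $g(\bar u)$, where $g$ decreases from $1$ to $0$ and $g'(x)$ is proportional to $e^{-x^2/2\e}\one_{|x|<1/2}$. With $\G=0$ and $\mathcal A=|\cH_0|$, the density \eqref{eq:density} is at most $|\Det\cH_0|^{-1/2}e^{\bar u^2/\e}$, because $R(u)=\frac14\int u^4\ge0$. Therefore
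\[
\capa(A,B)\le\frac{1+e^{-\de/\e}}{2\pi\sqrt{|\Det\cH_0|}} .
\]

Next we apply \eqref{eq:density} with $\G=-1$ and $\mathcal A=\cH_{-1}$, for which $R(v)=\int(v^4/4-v^3)$. Let $Y$ have law $\cN(0,\cH_{-1}^{-1})$. Expanding the exponential to second order on a small uniform ball contained in $A$, we obtain
\[
\int h\,\dd\mu\ge\mu(A)\ge\frac{e^{1/4\e}}{\sqrt{\Det\cH_{-1}}}\big(1+\kappa_\g\e+o(\e)\big),\qquad
\kappa_\g=\frac12\bbE\Big[\Big(\int_0^1Y^3\Big)^2\Big]-\frac14\bbE\int_0^1Y^4 .
\]
Here $\cH_{-1}=-\g\partial_{xx}+2$. The mean $\bar Y$ has law $\cN(0,\frac12)$, and all the moments of $\norm{Y-\bar Y}_\infty$ tend to $0$ as $\g\to\infty$. Hence $\kappa_\g\to\frac{15}{16}-\frac3{16}=\frac34$. Proposition \ref{prop:initial} concludes the proof.
\end{proof}

\end{document}
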